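# Nikulin configurations on generic Kummer surfaces

Claude

*Autonomous unpublished manuscript*

> Let $A$ be a complex abelian surface of Picard number one with a polarisation of type $(1,t)$. Its Kummer surface arises from $2^{\nu}$ different abelian surfaces, where $\nu$ is the number of primes dividing $t$. For every $t$, and for each of these abelian surfaces, we write down sixteen disjoint rational curves that produce it. The formulae use factorisations of integral quaternions and a Hadamard matrix of order $16$.

A *Nikulin configuration* on a K3 surface $X$ is a set of sixteen disjoint smooth rational curves. By [N] it exhibits $X$ as a Kummer surface. Shioda [Sh1] asked whether an abelian surface is determined by its Kummer surface. Gritsenko and Hulek [GH] showed that it is not, and Hosono, Lian, Oguiso and Yau [HLOY] counted the possibilities. These arguments compare periods and do not produce the curves.

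The problem of finding the curves was taken up by Roulleau and Sarti. By exchanging one of the sixteen standard curves they obtained a second Kummer structure, first when $t$ is a triangular number [RS1], and then under conditions on the Pell equation $x^2-2ty^2=1$ [RS2]. The second paper also describes cases where that construction fails.

Here we solve the problem for Picard number one, for all $t$ and all Kummer structures. The structures are indexed by the divisors $r$ of $t$ that are prime to $t/r$. Those with $r$ odd are obtained by exchanging at most four curves (Theorem 2.2), and no others can be obtained in that way (Proposition 2.3). A second formula gives the dual abelian surface (Theorem 3.2). Together the two give everything (Theorem 4.1). In each case the classes we write down are those of the irreducible curves themselves, so no reduction by the Weyl group remains to be done. We do not treat larger Picard number.

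2020 Mathematics Subject Classification 14J28; 14K02, 11R52

## 1. Notation and known results

Throughout, $A$ is a complex abelian surface with $\mathrm{NS}(A)=\mathbb ZM$, where $M$ is ample and $M^2=2t$. Choose a basis $\lambda_1,\dots,\lambda_4$ of $H_1(A,\mathbb Z)$, with dual basis $e_i$ and $e_{ij}=e_i\wedge e_j$, such that
$$M=e_{12}+te_{34}.$$
We call $e_{13},e_{14},e_{23},e_{24}$ the *mixed* classes. Together with $N=e_{12}-te_{34}$ they form a basis of the transcendental lattice $T$.

Let $t=rs$ with $r$ and $s$ coprime. Let $A_r$ be the quotient of $A$ whose lattice has basis $\lambda_1,\lambda_2,\lambda_3/r,\lambda_4/r$, and write $e_i'$ for the dual basis. The ample generator of $\mathrm{NS}(A_r)$ is $M_r=re'_{12}+se'_{34}$. The transcendental lattice $T_r$ is spanned by $N_r=re'_{12}-se'_{34}$ and the mixed classes. Pulling back to $A$ and dividing by $r$ gives a Hodge isometry
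$$\psi:T_r\longrightarrow T,\qquad N_r\mapsto N,\quad e'_{ij}\mapsto e_{ij}\ \text{ for mixed classes}.$$
The dual of a polarised abelian surface is its quotient by the kernel of the polarisation. Hence the dual of $A_r$ is $A_s$, and in particular $A_t=\hat A$.

Let $X=\mathrm{Km}\,A$ be the smooth Kummer surface. By [N], every Nikulin configuration on $X$ is the set of exceptional curves for an isomorphism $X\cong\mathrm{Km}\,B$. We call $B$ the *type* of the configuration. Two configurations have isomorphic types exactly when they differ by an automorphism of $X$. The possible types are known from [GH] and [HLOY], and we recall the argument.

**Proposition 1.1.** *Every abelian surface $B$ with $\mathrm{Km}\,B\cong X$ is isomorphic to exactly one of the $A_r$.*

*Proof:* The transcendental lattice of $B$ is Hodge isometric to $T$. So $\mathrm{NS}(B)=\mathbb ZM_B$ with $M_B^2=2t$, and $H^2(B,\mathbb Z)$ is generated by $T$ and a class $(M_B-\alpha N)/2t$. This class has even square, so $\alpha=2k+1$ with $t\mid k(k+1)$. Put $r=\gcd(t,k+1)$ and $s=\gcd(t,k)$. Then
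$$\frac{M_r-\alpha N_r}{2t}=\frac{k+1}{r}\,e'_{34}-\frac ks\,e'_{12}$$
is integral, so $H^2(B,\mathbb Z)$ and $H^2(A_r,\mathbb Z)$ are Hodge isometric. By Shioda's theorem [Sh2], $B$ is isomorphic to $A_r$ or to its dual $A_s$.

Finally, $\mathrm{End}\,A=\mathbb Z$ because the Picard number is one. The lattices of the $A_r$ are not rational multiples of one another, so these surfaces are pairwise non-isomorphic. ∎

We next recall the cohomology of $X$; see [N] and [BHPV], Chapter VIII. Identify the group $V$ of $2$-torsion points of $A$ with $\mathbb F_2^4$ by means of the $\lambda_i$, and let $E_x$ be the exceptional curve over $x\in V$. Pushforward embeds $H^2(A,\mathbb Z)$ in $H^2(X,\mathbb Z)$, orthogonally to the $E_x$, and doubles the intersection form. The lattice $\Gamma=H^2(X,\mathbb Z)$ consists of the classes
$$\tfrac12\Big(\omega+\sum_x n_xE_x\Big),\qquad \omega=\sum_{i<j}\omega_{ij}e_{ij}\in H^2(A,\mathbb Z),\quad n_x\in\mathbb Z,$$
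such that
$$n_x\equiv\sum_{i<j}\omega_{ij}x_ix_j+(\text{an affine function of }x)\pmod 2.\tag{1}$$
We write $\Gamma'$ and $E'_x$ for the same objects on $\mathrm{Km}\,A_r$.

Let $H\in\Gamma$ be the image of $M$. It is nef, $H^2=4t$, and the only curves orthogonal to it are the $E_x$. Put
$$\theta(x)=x_1x_2+tx_3x_4\in\mathbb F_2 .$$
By (1), $\mathrm{NS}(X)$ consists of the classes
$$R=\tfrac12\Big(cH-\sum_x n_xE_x\Big),\qquad c,n_x\in\mathbb Z,\quad n\equiv c\,\theta+\text{affine}\pmod 2,\tag{2}$$
and $R\cdot H=2tc$.

A *root* is an element of $\mathrm{NS}(X)$ of square $-2$. A nonzero affine function is nonzero at eight or sixteen points, so the only roots with $c=0$ are the $\pm E_x$. We set $|{\pm E_x}|=E_x$, and for a class (2) with $c\ne0$ we set
$$|R|=\tfrac12\Big(|c|H-\sum_x |n_x|E_x\Big).$$

Both constructions rest on the following criterion.

**Lemma 1.2.** *Let $\Phi:\Gamma'\to\Gamma$ be a Hodge isometry and put $H'=\Phi(M_r)$. Suppose that $H'\cdot H>0$, and that $H'\cdot R\ge0$ for every root $R$ with $H\cdot R>0$. Then the sixteen classes $|\Phi(E'_x)|$ form a Nikulin configuration of type $A_r$.*

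*Proof:* Reflection in $E_x$ is a Hodge isometry of $\Gamma$ which changes the sign of one coordinate in (2). Composing $\Phi$ with it affects neither the hypotheses nor the conclusion. So we may assume that $H'\cdot E_x\ge0$ for all $x$. Then $H'$ lies in the positive cone and is non-negative on every $(-2)$-curve, so it is nef and big.

The roots orthogonal to $H'$ are the $\pm\Phi(E'_x)$. After composing with reflections in the $E'_x$, we may assume by Riemann–Roch that each $\Phi(E'_x)$ is effective. Its components are $(-2)$-curves orthogonal to $H'$, so their classes are among the $\Phi(E'_y)$. These are linearly independent, so $\Phi(E'_x)$ is irreducible. A $(-2)$-curve other than the $E_y$ has $c>0$ and all $n_y\ge 0$, so $\Phi(E'_x)=|\Phi(E'_x)|$.

For large $m$ the class $mM_r-\sum E'_x$ and its image under $\Phi$ are both ample. By the Torelli theorem ([BHPV], Chapter VIII), a Hodge isometry taking an ample class to an ample class is induced by an isomorphism. So $\Phi$ comes from an isomorphism $X\cong\mathrm{Km}\,A_r$. ∎

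## 2. Exchanging four curves

By an *integral* quaternion we mean one with coordinates in $\mathbb Z$. We write $(z,z')=\mathrm{Re}(z\bar z')$, and call $(z,z)$ the norm of $z$. The next lemma is a form of Hurwitz's factorisation theory; see [CS], Chapter 5.

**Lemma 2.1.** *Let $\gamma$ be an integral quaternion of norm $ab$, where $a,b$ are coprime positive integers and $b$ is odd. Then*
$$\gamma=pq=q'p'$$
*with $p,p'$ integral of norm $a$ and $q,q'$ integral of norm $b$.*

*Proof:* The Hurwitz order $\mathcal O$ is Euclidean, so $\mathcal O\gamma+\mathcal Ob=\mathcal Oq$ for some $q$. At a prime not dividing $b$ this is the unit ideal. At a prime dividing $b$ it is generated by $\gamma$, because $b=a^{-1}\bar\gamma\gamma$. So $q$ has norm $b$, and $\gamma=pq$ with $p\in\mathcal O$.

Multiplying $q$ on the left by a unit, we may take it to be integral. Then $bp=\gamma\bar q$ is integral. The integral quaternions have index $2$ in $\mathcal O$ and $b$ is odd, so $p$ is integral. Right ideals give the second factorisation. ∎

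Let $\Pi\subset V$ be the plane $x_3=x_4=0$, and call its four exceptional curves $E_1,\dots,E_4$, in any order. For a quaternion $z=z_1+z_2i+z_3j+z_4k$ put $E(z)=\sum z_mE_m$. Thus $E(z)\cdot E(z')=-2(z,z')$.

Suppose that $r>1$ is odd. Since $r$ is prime to $2s$, there are positive integers $a,b$ with
$$rb-2sa=\eta=\pm1,\qquad a<r .$$
By Lagrange's theorem there is an integral quaternion $\gamma$ of norm $ab$. We factorise it as in Lemma 2.1.

**Theorem 2.2.** *For $u\in\{1,i,j,k\}$ put*
$$C_u=2(p,q'u)\,H-E\big(r\,q'uq+2s\,p\bar up'\big).$$
*Then the four classes $|C_u|$, together with the twelve curves $E_x$ with $x\notin\Pi$, form a Nikulin configuration of type $A_r$.*

*Proof:* Write $C_u=c_uH-E(z_u)$, and put
$$\alpha=rb+2sa,\qquad H'=\alpha H-4tE(\gamma).$$
Since $\alpha^2-1=8tab$, we have $H'^2=4t$.

We first compute the other intersection numbers. The quaternions $f_u=q'uq/b$ are orthonormal, and $2(\gamma,f_u)=2(p,q'u)=c_u$. Using both factorisations of $\gamma$,
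$$\gamma\bar f_u\gamma=\tfrac1b\,(pq)(\bar q\,\bar u\,\bar q')(q'p')=b\,p\bar up'.$$
On the other hand $\gamma\bar f_u+f_u\bar\gamma=c_u$, which gives $\gamma\bar f_u\gamma=c_u\gamma-abf_u$. Therefore
$$z_u=\eta f_u+\frac{2s\,c_u}{b}\,\gamma .$$
It follows that
$$(\gamma,z_u)=\frac{\alpha c_u}2,\qquad (z_u,z_{u'})=\delta_{uu'}+\frac{2s(\eta+2sa)}b\,c_uc_{u'}=\delta_{uu'}+2t\,c_uc_{u'}.\tag{3}$$
So $C_u\cdot H'=0$ and $C_u\cdot C_{u'}=-2\delta_{uu'}$.

Next we construct the isometry. The $c_u$ are even, so by (3) the norm of $z_u$ is $1$ mod $4$. Hence $z_u$ has exactly one odd coordinate. Again by (3), different $u$ give different coordinates. We may therefore relabel the $C_u$ as $C_x$, $x\in\Pi$, in such a way that all coefficients of $C_x-E_x$ are even. For $x\notin\Pi$ put $C_x=E_x$.

Define a rational Hodge isometry $\Phi:\Gamma'\otimes\mathbb Q\to\Gamma\otimes\mathbb Q$ by
$$\Phi|_{T_r}=\eta\psi,\qquad \Phi(M_r)=H',\qquad \Phi(E'_x)=C_x .$$
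Since $\alpha+\eta=2rb$ and $\alpha-\eta=4sa$, we find
$$\Phi(e'_{12})=\frac{H'+\eta N}{2r}=b\,e_{12}+2s^2a\,e_{34}-2sE(\gamma),$$
$$\Phi(e'_{34})=\frac{H'-\eta N}{2s}=2a\,e_{12}+r^2b\,e_{34}-2rE(\gamma).$$
Both $r$ and $b$ are odd. So in the bases $\{e'_{ij},E'_x\}$ and $\{e_{ij},E_x\}$ the matrix of $\Phi$ is integral and congruent to the identity mod $2$. By (1) we have $\Phi(\Gamma')\subseteq\Gamma$, and equality holds because both lattices are unimodular.

It remains to check the hypotheses of Lemma 1.2. Clearly $H'\cdot H=4t\alpha>0$. Suppose that $R$ is a root as in (2), with $c>0$ and $R\cdot H'=-2tc'<0$. Since
$$R\cdot H'=2tc\alpha-4t\sum_{x\in\Pi}n_x\gamma_x,$$
the number $c'$ is an integer, and it is even if $c$ is even.

Let $R_0$ be the projection of $R$ to the span of $H,E_1,\dots,E_4$, and put
$$\delta=-R_0^2=2-\tfrac12\sum_{x\notin\Pi}n_x^2 .$$
The class $R_0$ pairs with opposite signs against $H$ and $H'$, which both lie in the positive cone. Hence $\delta>0$. The reflection of $H'$ in $R_0$ is then in the positive cone and has square $4t$, so its product with $H$ is at least $4t$. This says that
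$$\alpha\ge1+2t\,\frac{cc'}\delta .$$
If $c$ is even, then $cc'\ge4$ and $\delta\le2$. If $c$ is odd, then on each of the three other cosets of $\Pi$ the function $n$ is congruent to $x_1x_2$ plus an affine function. It is therefore odd somewhere on each of them, and $\delta\le\frac12$. In both cases $\alpha\ge1+4t$. But $\alpha=4sa+\eta<4t$, because $a<r$. So no such root exists. ∎

*Remark.* The case $a=b=1$ occurs when $2t=m(m+1)$ and $\{r,2s\}=\{m,m+1\}$. Taking all four factors equal to $1$, only one curve changes, and the new one is $2H-(2m+1)E_1$. This is the curve found in [RS1].

The restriction to odd $r$ cannot be removed.

**Proposition 2.3.** *If $r$ is even, a Nikulin configuration of type $A_r$ contains at most eleven of the curves $E_x$.*

*Proof:* Suppose that it contains twelve. Any four points of $V$ lie in an affine hyperplane, so the configuration contains the eight curves over the complementary hyperplane $W$. Their sum is divisible by $2$, so by (1) they form an affine hyperplane in the new configuration too. Consider
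$$I=\Big\{\tau\in T/2T\ \Big|\ \tfrac12\Big(\tau+\sum_{x\in W}n_xE_x\Big)\in\Gamma\text{ for some integers }n_x\Big\},$$
which depends only on the eight curves. Let $\bar I$ be its image in
$$T/(2T+\mathbb ZN)=\langle e_1,e_2\rangle\otimes\langle e_3,e_4\rangle .$$

Let $\ell$ be the linear part of an equation of $W$. A polynomial function of degree at most $2$ supported on $W$ is the characteristic function of $W$ times an affine function. So by (1), $I$ consists of the elements of $T/2T$ of the form $\ell\wedge\mu$. As $t$ is even, $T/2T$ is spanned by $e_{12}$ and the mixed classes. There are two cases.

(i) If $\ell\in\langle e_1,e_2\rangle$, then $\dim I=3$ and $\bar I=\ell\otimes\langle e_3,e_4\rangle$.

(ii) Otherwise $\dim I=2$ and $\bar I=\langle e_1,e_2\rangle\otimes g$, where $g\neq0$ is the component of $\ell$ in $\langle e_3,e_4\rangle$.

Now compute $I$ from the new configuration. The only Hodge isometries of a transcendental lattice of odd rank are $\pm1$ ([Hu], Chapter 3). So the isomorphism $X\cong\mathrm{Km}\,A_r$ identifies $T_r$ with $T$ by $\pm\psi$. Since $r$ is even, $N_r\equiv e'_{34}$ mod $2$, and the two tensor factors exchange roles. Thus $\bar I$ has the form $\langle e_1,e_2\rangle\otimes g$ when $\dim I=3$, and the form $f\otimes\langle e_3,e_4\rangle$ when $\dim I=2$. This contradicts (i) and (ii). ∎

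## 3. The dual abelian surface

In this section $r=t$, so $\Gamma'=H^2(\mathrm{Km}\,\hat A,\mathbb Z)$. For $x,\xi\in\mathbb F_2^4$ put
$$\langle x,\xi\rangle=x_1\xi_2+x_2\xi_1+x_3\xi_4+x_4\xi_3,\qquad h_{x\xi}=(-1)^{\theta(x)+\langle x,\xi\rangle}.$$
The matrix $\frac14(h_{x\xi})$ is orthogonal. Hence there is an isometry $\Psi:\Gamma'\otimes\mathbb Q\to\Gamma\otimes\mathbb Q$ given by
$$e'_{12}\mapsto e_{34},\qquad e'_{34}\mapsto e_{12},\qquad e'_{ij}\mapsto-e_{ij}\ \text{(mixed classes)},\qquad E'_\xi\mapsto\tfrac14\sum_xh_{x\xi}E_x .$$
It sends $M_t$ to $H$ and equals $-\psi$ on $T_t$, so it respects the Hodge structures.

Hadamard matrices are known to describe the action of T-duality on the twisted sectors of Kummer orbifolds; compare [NW]. The map $\Psi$ is not integral, but we shall correct it by a single reflection. The calculation in the next lemma is of the kind familiar from the Barnes–Wall lattices.

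**Lemma 3.1.** *Let $z=\frac12(\omega+\sum n_xE_x)\in\Gamma$. If the integer $z\cdot H+\frac12\sum n_x$ is even, then $z\in\Psi(\Gamma')$.*

*Proof:* The sum of the values of a function $V\to\mathbb F_2$ is the coefficient of $x_1x_2x_3x_4$ in its reduced polynomial expression. So by (1),
$$\sum_{\theta(x)=1}n_x\equiv\omega_{34}+t\omega_{12}=z\cdot H\pmod 2 .$$
Put $\tilde n_x=(-1)^{\theta(x)}n_x$. The hypothesis then says that $\sum\tilde n_x\equiv0$ mod $4$. Moreover
$$\Psi^{-1}(z)=\tfrac12\Big(\Psi^{-1}\omega+\sum_\xi(\mathcal F\tilde n)_\xi E'_\xi\Big),\qquad(\mathcal F\tilde n)_\xi=\tfrac14\sum_x(-1)^{\langle x,\xi\rangle}\tilde n_x .$$

Write $1_S$ for the characteristic function of $S$, and $P_{ij}$ for the plane $x_i=x_j=0$. The pairs $(\omega,\tilde n)$ that satisfy (1) and $\sum\tilde n_x\equiv0$ mod $4$ form a group. It is generated by

(a) the pairs $(e_{ij},1_{P_{ij}})$;

(b) the pairs $(0,1_S)$, with $S$ a linear subspace of dimension $3$ or $4$;

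(c) the pairs $(0,2\cdot1_S)$, with $S$ a linear subspace of dimension $1$, and $(0,4\cdot1_{\{0\}})$.

Indeed, we can use (a) to make $\omega=0$ and then (b) to make $\tilde n$ even. After that $\tilde n/2$ has even sum, so the pair is a combination of those in (c).

For a linear subspace $S$ we have $\mathcal F1_S=\frac14\#S\cdot1_{S^\perp}$. In case (a), $P_{12}$ and $P_{34}$ are orthogonal complements, and $P_{ij}^\perp=P_{ij}$ for mixed indices. This matches the action of $\Psi^{-1}$ on the $e_{ij}$. In case (b) the transform is even. In case (c) it is the characteristic function of a hyperplane or of the whole space. So in every case $\Psi^{-1}(z)$ satisfies (1). ∎

Fix $\varepsilon=\pm1$, with $\varepsilon=1$ if $t\le2$. Choose integers $y_x$, for $x\in V$, with
$$y_x\equiv1\pmod4,\qquad\sum_xy_x^2=8(t+\varepsilon).$$
This amounts to writing $t+\varepsilon-2$ as a sum of the sixteen triangular numbers $(y_x^2-1)/8$, and by Gauss's theorem three already suffice. (Sums of squares are used in a similar way in [Ch] to choose multiplicities at the $2$-torsion points.) Put
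$$\hat y_\xi=\tfrac14\sum_xh_{x\xi}\,y_x .$$

**Theorem 3.2.** *The $\hat y_\xi$ are odd integers. If*
$$C_\xi=\frac{\hat y_\xi}2\,H-\sum_x\frac{\hat y_\xi\,y_x-\varepsilon h_{x\xi}}4\,E_x ,$$
*then the sixteen classes $|C_\xi|$ form a Nikulin configuration of type $\hat A$.*

*Proof:* Write $y_x=1+4m_x$. The condition on $\sum y_x^2$ gives $\sum m_x\equiv t+1$ mod $2$. The sum $\frac14\sum_xh_{x\xi}$ equals $\pm1$ if $t$ is odd, and $0$ or $\pm2$ if $t$ is even. So $\hat y_\xi\equiv t+\sum m_x$ is odd.

Put
$$v=H-\tfrac12\sum_xy_xE_x\in\mathrm{NS}(X),$$
so that $v^2=-4\varepsilon$. Let $\sigma(z)=z+\frac\varepsilon2(z\cdot v)v$ be the reflection in $v$, and set $\Phi=\varepsilon\,\sigma\circ\Psi$. This is a rational Hodge isometry. Since $H\cdot v=4t$ and $\Psi(E'_\xi)\cdot v=\hat y_\xi$, we have
$$H':=\Phi(M_t)=\varepsilon H+2tv,\qquad\Phi(E'_\xi)=C_\xi .$$

We claim that $\Phi(\Gamma')=\Gamma$. Let $\Gamma_0\subseteq\Gamma$ be the subgroup on which $z\cdot v$ is even. For $z=\frac12(\omega+\sum n_xE_x)\in\Gamma$,
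$$z\cdot v=z\cdot H+\tfrac12\sum n_xy_x\equiv z\cdot H+\tfrac12\sum n_x\pmod2,$$
so $\Gamma_0\subseteq\Psi(\Gamma')$ by Lemma 3.1. As $v\in\Gamma_0$, the reflection $\sigma$ preserves $\Gamma_0$. Hence $\Gamma_0\subseteq\Phi(\Gamma')$.

Next, $C_\xi$ satisfies (2): the number $\hat y_\xi$ is odd, and
$$\tfrac12(\hat y_\xi y_x-\varepsilon h_{x\xi})\equiv\theta(x)+\langle x,\xi\rangle+\text{constant}\pmod2 .$$
Also $C_\xi\cdot v=-\varepsilon\hat y_\xi$ is odd. Therefore $\Gamma=\Gamma_0+\mathbb ZC_\xi\subseteq\Phi(\Gamma')$. Both lattices are unimodular, so the claim follows.

Now we check the hypotheses of Lemma 1.2. We have $H'\cdot H=4t(2t+\varepsilon)>0$. Let $R$ be a root as in (2) with $c>0$. Then $R\cdot H'=2t(\varepsilon c+R\cdot v)$, and so
$$(2R-cv)^2=-8-4c\,R\cdot v-4\varepsilon c^2=-8-\frac{2c}t\,R\cdot H' .$$
It is therefore enough to show that $(2R-cv)^2\le-8$. Note that
$$2R-cv=-\sum_x\big(n_x-\tfrac12cy_x\big)E_x .$$
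If $c$ is odd, all sixteen coefficients lie in $\frac12+\mathbb Z$, and the inequality follows. If $c$ is even, $R-\frac c2v$ belongs to the even negative definite lattice $H^\perp\cap\mathrm{NS}(X)$. It is not zero, because $(\frac c2v)^2=-\varepsilon c^2\ne-2$. So its square is at most $-2$, and the inequality follows again. ∎

For $\varepsilon=-1$ both configurations can be seen on one quartic surface.

**Corollary 3.3.** *Let $t\ge3$ and $\varepsilon=-1$. Then $D=H-\frac12\sum|y_x|E_x$ embeds $X$ in $\mathbb P^3$ as a smooth quartic. On it the curves $E_x$, of type $A$, have degrees $|y_x|$, and the curves $|C_\xi|$, of type $\hat A$, have degrees $|\hat y_\xi|$.*

*Proof:* We have $D^2=4$ and $2tD=H+|H'|$, where $|H'|$ is nef by the proof of Lemma 1.2. The degrees follow, since $|H'|\cdot|C_\xi|=0$. A curve orthogonal to $D$ would be orthogonal to $H$, and $D\cdot E_x>0$. So $D$ is ample.

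By [SD], an ample class of square $4$ is very ample unless there is an elliptic curve $F$ with $D\cdot F\le2$. Both $F\cdot H$ and $F\cdot|H'|$ are positive multiples of $2t$, so such a curve has $F\cdot H=2t$ and $D\cdot F=2$. Then $(2F-D)^2=-4$. But $2F-D$ is a combination of the $E_x$ with all coefficients in $\frac12+\mathbb Z$, so its square is at most $-8$. ∎

For $t=3$ all the $y_x$ equal $1$ and $\hat y_\xi=\pm1$. We recover the quartic with two sets of sixteen skew lines studied in [BN].

## 4. All Kummer structures

The set of classes $|C_\xi|$ in Theorem 3.2 depends only on the $y_x$, on the affine structure of $V$, and on $\theta$ modulo affine functions. Indeed, adding an affine function to $\theta$ permutes the $C_\xi$ up to sign.

If $s$ is odd, then $M_s\equiv e'_{12}+te'_{34}$ mod $2$. So the formula of Theorem 3.2 applies, with the same $h_{x\xi}$, to the configuration of type $A_s$ given by Theorem 2.2. One replaces $H$ and $E_x$ by the classes $|H'|$ and $|C_x|$ from the proof of that theorem.

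**Theorem 4.1.** *Let $A$ be a complex abelian surface of Picard number one with a polarisation of type $(1,t)$. For each factorisation $t=rs$ into coprime factors, take the following configuration on $\mathrm{Km}\,A$:*

*(i) if $r=1$, the curves $E_x$;*

*(ii) if $r>1$ is odd, the configuration of Theorem 2.2;*

*(iii) if $r$ is even, the result of applying Theorem 3.2 to the configuration that (i) or (ii) assigns to the odd number $s$.*

*This configuration has type $A_r$. Every Nikulin configuration on $\mathrm{Km}\,A$ is carried by an automorphism to exactly one member of the list. A configuration of type $A_r$ containing at least twelve of the $E_x$ exists if and only if $r$ is odd.*

*Proof:* The types are given by Theorems 2.2 and 3.2, since the dual of $A_s$ is $A_r$. Proposition 1.1 shows that the list is complete and has no repetitions. The last assertion follows from Theorem 2.2 and Proposition 2.3. ∎

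We finish with two examples. For $t=2$ the Pell equation $x^2-4y^2=1$ has only trivial solutions. Take $\varepsilon=1$, $y_0=-3$ and all other $y_x=1$. Let $P_0,\dots,P_3$ be the four planes on which $(x_1,x_2)$ is constant, with $0\in P_0$. Theorem 3.2 gives the following curves for the dual surface:

- the three curves $\frac12\big(H-2E_0-\sum_{x\in P_m}E_x\big)$, for $m=1,2,3$;
- the twelve curves $\frac12\big(H-\sum_{x_1x_2=\ell(x)}E_x\big)$, for $\ell$ a linear form involving $x_3$ or $x_4$;
- the curve $\frac12\big(3H-4E_0-2\sum_{0\ne x\in P_0}E_x-\sum_{x\notin P_0}E_x\big)$.

For $t=30$ there are eight Kummer structures. Theorem 2.2, with $p'=p$ and $q'=q$, gives three of them.

| $r$ | $(a,b)$ | $p$ | $q$ | curves removed | new curves |
|---|---|---|---|---|---|
| $15$ | $(4,1)$ | $2$ | $1$ | $E_1$ | $4H-31E_1$ |
| $5$ | $(2,5)$ | $1+i$ | $2+i$ | $E_1,E_2$ | $6H-15E_1-44E_2$ and $2H-4E_1-15E_2$ |
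| $3$ | $(1,7)$ | $1$ | $2+i+j+k$ | $E_1,\dots,E_4$ | $4H-23E_1-12(E_2+E_3+E_4)$ and $2H-12E_1-6(E_2+E_3+E_4)+E_m$ for $m=2,3,4$ |

Now apply Theorem 3.2, with $\varepsilon=-1$ and $y=(13,-7,1,\dots,1)$, to the standard configuration and to these three. This gives the remaining types $A_{30}$, $A_2$, $A_6$ and $A_{10}$.
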